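# The Lambek calculus with contraction is undecidable, already with one implication and one variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chvalovský and Horčík proved that FL_c, the full Lambek calculus with contraction, is undecidable. Their encoding uses the additive (lattice) connectives. We show that additives are unnecessary, as are product and constants. Provability in FL_c is Σ⁰₁-complete for formulas built from a single variable with a single implication. The starting point is the Safiullin–Kuznetsov method of simulating additive choice with divisions.

## 1. Introduction

FL_c is intuitionistic logic without exchange and weakening. Algebraically, it is the logic of *square-increasing* residuated lattices, those satisfying x ≤ x·x [GJKO].

### Previous results

- Horčík [H] proved that the word problem for square-increasing residuated lattices is undecidable. This concerns derivability from extra axioms.
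- Chvalovský and Horčík [CH] proved that provability in FL_c is undecidable. They use meet to offer a choice of rewriting rules, and join to perform tests.
- Without additives, undecidability is known for the Lambek calculus with a modality that permits contraction together with permutation [KKS]. Such a modality can move a formula through the sequent, which the rules of FL_c cannot do.
- With exchange, the implicational fragment becomes the relevance logic R→. It is decidable [Kr], and in fact 2-EXPTIME-complete [Sc]. See [GGRS] for a recent account of the neighbouring decidable logics.

To our knowledge, decidability has remained open for the multiplicative fragment of FL_c, that is, the Lambek calculus with contraction, and for its implicational fragments.

### New results

Section 2 defines a calculus **C**, the one-implication Lambek calculus with contraction and with non-empty antecedents. It is contained in FL_c. That section also defines a distributive square-increasing residuated lattice 𝓜 of languages.

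**Theorem 1.** There are a Σ⁰₁-complete language L and a computable map w ↦ S_w, from words to sequents in one variable p and the single connective /, such that:

1. if w ∈ L, then S_w is derivable in **C**;
2. if w ∉ L, then S_w is false under some valuation in 𝓜.

**Corollary 2.** The following problems are Σ⁰₁-complete, even with one variable.

1. Provability in any fragment of FL_c containing at least one of the two implications.
2. Derivability in the Lambek calculus with contraction, with or without empty antecedents.
3. Validity of inequalities in square-increasing residuated semigroups, monoids, or distributive residuated lattices.

Moreover, some one-variable implicational formula holds in all finite square-increasing residuated lattices but is not provable in FL_c.

### Method

Kuznetsov [Ku], building on Safiullin [Sa], removed the additives from the undecidability proof for infinitary action logic. The key idea is to write all the alternatives of a choice side by side, and to let *joining formulas* (common upper bounds) absorb those not selected. Section 3 adapts this idea, and Kuznetsov's wrappers (z/z)/A, to build a reusable program. As in [CH], we put a copy of the program beside each letter of a square-free word.

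Two further ingredients are needed. First, the tests that [CH] performs with join are replaced by contractions that the derivation is forced to make (Section 5). Second, the analysis of derivations in [Ku] is for a calculus without contraction, so we replace it by an explicit countermodel (Section 6). Section 7 reduces the number of variables to one.

## 2. The calculus and its language models

Formulas of **C** are built from variables with /. Sequents have the form Γ ⇒ A, where Γ is a non-empty sequence of formulas. The axioms are A ⇒ A, and the rules are

$$
\frac{\Gamma,B\Rightarrow A}{\Gamma\Rightarrow A/B}\,(/R)
\qquad
\frac{\Pi\Rightarrow B\quad \Gamma,A,\Delta\Rightarrow C}{\Gamma,A/B,\Pi,\Delta\Rightarrow C}\,(/L)
$$

$$
\frac{\Pi\Rightarrow A\quad\Gamma,A,\Delta\Rightarrow C}{\Gamma,\Pi,\Delta\Rightarrow C}\,(\mathrm{cut})
\qquad
\frac{\Gamma,\Pi,\Pi,\Delta\Rightarrow C}{\Gamma,\Pi,\Delta\Rightarrow C}\,(\mathrm c).
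$$

As usual for FL_c, contraction applies to sequences. With product and cut, this is equivalent to contraction of single formulas. Derivability is closed under substitution.

Write A/(B₁,…,B_k) for (…(A/B_k)/…)/B₁. Repeated use of (/L) gives:

**(App)** If Π_i ⇒ B_i is derivable for each i, then so is A/(B₁,…,B_k), Π₁,…,Π_k ⇒ A.

### Words

A *square* is a word xx with x non-empty. A word is *square-free* if no factor of it is a square. For non-empty x, we say that yxxy′ *contracts* to yxy′. A language is *closed* if it is closed under this operation. We use two elementary facts.

**(W1)** A letter occurring exactly once in a word lies in no square factor of it.

**(W2)** Suppose the letter a does not occur in v. Then every contraction of yav has the form y′av′, where v′ is v or a contraction of v.

For (W2), only a square containing the displayed a needs comment. That a is the last one, so it lies in the second half of the square. Deleting the first half leaves av intact.

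### The model

Fix a countably infinite alphabet 𝔸, and let 𝓜 be the set of closed languages over it. Unions and intersections of closed languages are closed. Write cl(X) for the least closed superset of X.

If C is closed and U, V are any languages, then {w : UwV ⊆ C} is closed. Hence U cl(X) V ⊆ C if and only if UXV ⊆ C. It follows that 𝓜 is a distributive residuated lattice, with product cl(XY), unit {ε}, and residuals

$$X/Y=\{w: wY\subseteq X\},\qquad Y\backslash X=\{w:Yw\subseteq X\}.$$

It is square-increasing, because ww contracts to w for non-empty w. Thus FL_c and **C** are sound for 𝓜. The constant 0 of FL_c may be interpreted arbitrarily.

Write ⟦A⟧ for the value of A under a valuation. A sequent A₁,…,A_k ⇒ B is true exactly when the ordinary concatenation ⟦A₁⟧⋯⟦A_k⟧ is contained in ⟦B⟧. Also,

⟦A/(B₁,…,B_k)⟧ = ⟦A⟧/(⟦B₁⟧⋯⟦B_k⟧).

## 3. Choice without additives

Fix a variable z and put e = z/z. Given formulas I₁,…,I_n, each of the form z/(Δ), put J_j = I_j/e and define the sequence

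$$P\;=\;e/J_1,\ J_1,\ \ldots,\ e/J_n,\ J_n,\ e.$$

This sequence replaces the meet e ∧ I₁ ∧ … ∧ I_n. The formula e is the joining formula that absorbs unused alternatives.

**Lemma 3.**

1. P ⇒ e and all the sequents P ⇒ I_j are derivable in **C**.
2. If a valuation gives e and every I_j the value {ε}, it gives every member of P the value {ε}.

*Proof.* Let H = z/(Δ). Two uses of (App) give e, H, Δ ⇒ z, so (/R) gives

$$e,H\Rightarrow H.\tag{1}$$

This applies to H = e, H = I_j and H = J_j.

The sequent e/J_j, J_j ⇒ e is an instance of (App). Cutting it with (1) gives e/J_j, J_j, J_j ⇒ J_j. Contraction then gives e/J_j, J_j ⇒ J_j. So the j-th pair of P can be reduced either to e or to J_j.

Reducing every pair to e and using (1) yields P ⇒ e.

Now reduce the j-th pair to J_j and all other pairs to e. By (1), the copies of e before J_j disappear, and those after it merge into one. Since J_j, e ⇒ I_j, we obtain P ⇒ I_j.

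Part 2 follows from {ε}/{ε} = {ε}. ∎

## 4. A square-free queue machine

The next lemma is essentially due to Horčík [H]. We prove the form we need from Thue's theorem [Lo, Ch. 2]: the infinite fixed point θ = 012021… of the morphism

h(0) = 012, h(1) = 02, h(2) = 1

is square-free.

**Lemma 4.** There are a finite string rewriting system R over a finite alphabet Σ₀, with both sides of each rule non-empty, and a word f, such that L = {w : w →*_R f} has the following properties.

1. L is Σ⁰₁-complete.
2. Every word of L is non-empty and square-free.
3. If wf ∈ L, then w = ε.

*Proof.* Take an unrestricted grammar, with symbol set V and start symbol σ, that generates a Σ⁰₁-complete language. A *cell* is a pair (i,d) with i ∈ {0,1,2} and d ∈ V ∪ {□}, where □ is a blank. A word of cells thus has an upper and a lower track. Let Σ₀ consist of the cells, the end markers [ and ], and the heads ▷ and ◁. Put f = [◁(0,σ)].

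We give rules that generate words from f, and let R consist of their reverses. Let H(i,d) be the word of cells with upper track h(i) and lower track d padded on the right with blanks. The generating rules are:

- **Sweep.** [◁ → [▷, ▷(i,d) → H(i,d)▷, ▷] → ◁], and (i,d)◁ → ◁(i,d).
- **Trim.** (i,□)] → ].
- **Compute.** In a block of adjacent cells, keep the upper track. Change the lower track from d□ to □d, from □d to d□, or from ℓ□^{|r|} to r□^{|ℓ|} for a grammar rule ℓ → r.

By induction, each generated word has one of two forms, where x and y are words of cells:

- [x◁y], where the upper track of xy is a prefix of θ;
- [x▷y], where x has upper track h(g) for some g, and g followed by the upper track of y is a prefix of θ.

Since h(θ) = θ, in both cases the upper tracks of x and y are factors of θ. Together with (W1), this proves part 2. Part 3 holds because [ occurs only at the beginning of a generated word.

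Again by induction, the lower track of a generated word, with blanks erased, is a sentential form of the grammar. Conversely, let d₁…d_k be a sentential form. Sweeping often enough provides as many blanks as desired. The compute rules then simulate a derivation of d₁…d_k and move the remaining blanks to the right, where they are trimmed. So d₁…d_k is a sentential form if and only if

[◁(θ₁,d₁)…(θ_k,d_k)] ∈ L.

As L is recursively enumerable, part 1 follows. ∎

Put Σ = Σ₀ ∪ {#}, where # is new. The *productions* are the rules of R together with a → a for every a ∈ Σ.

A *state* is a pair (a,v), where a ∈ Σ and v ∈ Σ* is shorter than the longest right-hand side of a production. Put λ(a,v) = a and s₀ = (#,ε). The *transitions* are the following triples (state, word, state):

- ((c,ε), u, (b,v)), where u → bv is a production, u is square-free, and c ≠ b;
- ((c,bv), ε, (b,v)), where c ≠ b.

Let Q and T be the finite sets of states and transitions.

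**Convention.** Whenever we discuss a transition t, we write t = (s,u,s′), c = λ(s) and b = λ(s′), and say that t *leaves* s. Always u is square-free and b ≠ c. In particular, s ≠ s′.

A *configuration* is a pair (x,s) ∈ Σ* × Q. The transition t permits the steps

$$(ux,s)\longrightarrow(xc,s').$$

One should think of xλ(s) as the queue, so that a step removes u at the front and appends b. A configuration is *accepting* if it can reach (f,s₀) in zero or more steps.

**Lemma 5.**

1. If (x,s) is accepting, then xλ(s) is square-free.
2. (w,s₀) is accepting if and only if w ∈ L.

*Proof.* Call a word *good* if it is a cyclic shift of w# for some w ∈ L. Good words are square-free by (W1). If ℓ → r is a production and yr is good, then ℓy is good. Indeed, either this is a cyclic shift, or r contains no # and we undo one step of R.

The *content* of (x,(a,v)) is xav. A step either preserves the content or changes it from ℓy to yr for a production ℓ → r. By backward induction, accepting configurations have good content. This proves part 1 and the forward implication of part 2.

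For the converse, suppose w = w₁ℓw₂ rewrites to w′ = w₁rw₂ ∈ L. We pass from w# to w′# by rotating w₁ letter by letter, applying ℓ → r, and rotating w₂#. Each of these moves has the form ℓ′y ↦ yr′, where ℓ′ → r′ is a production, y is non-empty, and both words are good.

The machine performs such a move by one transition of the first kind followed by |r′| − 1 transitions of the second kind. The side conditions hold because both words are square-free. So (w,s₀) reaches (w′,s₀), and induction completes the proof. ∎

## 5. Runs give derivations

Regard the elements of Σ, Q and T as distinct propositional variables, all different from z. For a word x = a₁…a_k over Σ, let x° be the sequence a₁, e, …, a_k, e. The *instructions* are

$$
\begin{aligned}
F&=z/(f^\circ,\ \#,\ s_0),\\
A_t&=z/(u^\circ,\ z/(b,t),\ c,\ s),\\
B_t&=z/(z/s',\ t,\ c,\ e,\ b,\ t),
\end{aligned}
$$

where t ranges over T. Let P be the sequence of Section 3 for this list of instructions. Put ⟨x⟩ = a₁, P, …, a_k, P. Both x° and ⟨x⟩ are empty when x = ε.

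Encode the configuration (x,s) by the sequent

$$S(x,s):\qquad P,\ \langle x\rangle,\ \lambda(s),\ s\ \Rightarrow\ z.$$

Here is the idea, reading derivations from the conclusion upwards. The instruction A_t removes u and overwrites the last letter c by b. This is a correct machine step only if the block P, c was duplicated first. The instruction B_t checks that it was, by consuming a copy of the suffix c, P, b, t. That copy must really be made, since A_t supplies one t and B_t requires two.

**Lemma 6.** If (x,s) is accepting, then S(x,s) is derivable in **C**.

*Proof.* By Lemma 3 and cut, we may use (App) with P in place of any instruction. We may also supply P for any argument e. In particular, S(f,s₀) follows using F.

Consider a step (ux,s) → (xc,s′) by the transition t, and assume S(xc,s′) is derivable. Put Γ = P, ⟨x⟩, c, P. We derive the following sequents in turn.

| | Sequent | Reason |
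|---|---|---|
| 1 | Γ, b, s′ ⇒ z | this is S(xc,s′) |
| 2 | Γ, b ⇒ z/s′ | (/R) |
| 3 | P, Γ, b, t, c, P, b, t ⇒ z | (App) for B_t |
| 4 | Γ, b, t, c, P, b, t ⇒ z | contract P, with which Γ begins |
| 5 | Γ, b, t ⇒ z | contract c, P, b, t |
| 6 | Γ ⇒ z/(b,t) | (/R) twice |
| 7 | P, ⟨u⟩, P, ⟨x⟩, c, P, c, s ⇒ z | (App) for A_t |
| 8 | P, ⟨ux⟩, c, P, c, s ⇒ z | contract P |
| 9 | P, ⟨ux⟩, c, s ⇒ z | contract P, c |

Lines 8 and 9 use the fact that P, ⟨y⟩ ends with P for every word y, including the empty one. Line 9 is S(ux,s). Induction on the length of the run finishes the proof. ∎

## 6. The countermodel

Take new letters ★ and ★_t for t ∈ T. Regard

Ω = Σ ∪ Q ∪ T ∪ {★} ∪ {★_t : t ∈ T}

as a subset of 𝔸. For a state s with c = λ(s), let Y_s consist of three kinds of words:

- **(a)** xc and xcc, for every accepting configuration (x,s);
- **(b)** ★c, and u★_t c for every transition t = (s,u,s′) leaving s;
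- **(c)** ytc and ytcc, for every y ∈ Ω* and every transition t leaving s.

For a transition t = (s,u,s′), put

$$X_t=\{xcb : (xc,s')\text{ is accepting}\}\cup\{\star_t b\}.$$

Finally, put

$$Z=\bigcup_{s\in Q}Y_s\,s\ \ \cup\ \ \bigcup_{t\in T}X_t\,t\ \ \cup\ \ \bigcup_{t\in T}Y_{s'}\,tcbt.$$

Words of kinds (a) and (b), and words in X_t, contain no letter from Q ∪ T. Kind (c) is included so that ε lies in the value of each A_t. The starred words ensure that the values of e, A_t and B_t contain nothing else.

**Lemma 7.** Z is closed.

*Proof.* Words of kind (b) are square-free by (W1). The words xc of kind (a) are square-free by Lemma 5.

A square in a word xcc of kind (a) must therefore be a suffix. If its halves had length at least two, the first half would end in cc, giving a square in xc. So xcc contracts only to xc. Hence the words of kinds (a) and (b) in Y_s form a closed set.

We now consider each type of word in Z.

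*Words ys with y ∈ Y_s.* If y has kind (a) or (b), then s occurs once, and (W1) with the preceding paragraph applies. If y has kind (c), the word ends in tcs or tccs. By (W2), so does each of its contractions, with the same t.

*Words in X_t t.* These are square-free, by Lemma 5 and (W1).

*Words ytcbt with y ∈ Y_{s′} of kind (a) or (b).* A square avoiding t lies inside y, since c ≠ b. Contracting it keeps the word in Y_{s′}tcbt.

A square containing t contains both occurrences of t, one in each half. Its halves then have length three, so it is the suffix (cbt)(cbt). Thus y ends in cb, and the contracted word is yt. Since c is neither b nor a starred letter, y = xcb with (xc,s′) accepting. Hence yt ∈ X_t t.

*Words ytcbt with y ∈ Y_{s′} of kind (c).* Such a word ends in t′v, where t′ leaves s′ and v is btcbt or bbtcbt. Since s ≠ s′, we have t′ ≠ t, so t′ does not occur in v. Since b ≠ c, the only possible square in v is bb. By (W2), every contraction again ends in t′btcbt or t′bbtcbt, and so belongs to Y_{s′}tcbt. ∎

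Define a valuation in 𝓜 by

⟦z⟧ = Z, and ⟦a⟧ = {a} for a ∈ Σ ∪ Q ∪ T.

**Lemma 8.** The formula e and all the instructions have value {ε}.

*Proof.* Note first that ys ∈ Z if and only if y ∈ Y_s. Also, a word of Y_s whose penultimate letter is starred has kind (b), and is determined by s and that letter.

*The formula e.* Clearly ε ∈ Z/Z. If wZ ⊆ Z, then w★#s₀ ∈ Z, so w = ε. We may therefore ignore the arguments e below.

*The instruction F.* Its value is {w : wf# ∈ Y_{s₀}}. The penultimate letter of wf# is in Σ₀, so membership means that (wf,s₀) is accepting. By Lemmas 5 and 4, this holds exactly when w = ε.

*The instruction B_t.* Its value is {w : wY_{s′}tcbt ⊆ Z}, which contains ε by the definition of Z. For any w in this set, w★b tcbt ∈ Z. Words of X_t do not contain t, so w★b ∈ Y_{s′}. Hence w = ε.

*The instruction A_t.* Inspecting the words of Z that end in t gives

$$[\![z/(b,t)]\!]=\{xc:(xc,s')\text{ is accepting}\}\ \cup\ \{\star_t\}\ \cup\ Y_{s'}\,tc.$$

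A word w lies in ⟦A_t⟧ exactly when wuyc ∈ Y_s for every y in this set. For w = ε there are three cases.

- If y = xc with (xc,s′) accepting, then (ux,s) is accepting, so uyc = uxcc has kind (a).
- If y = ★_t, then uyc has kind (b).
- If y ∈ Y_{s′}tc, then uyc ends in tcc and has kind (c).

So ε ∈ ⟦A_t⟧. Conversely, if w ∈ ⟦A_t⟧, then wu★_t c ∈ Y_s, which forces w = ε. ∎

**Lemma 9.** If w ∈ Σ₀* and w ∉ L, then S(w,s₀) is false under this valuation.

*Proof.* By Lemmas 3 and 8, every member of P has value {ε}. So S(w,s₀) is true exactly when w#s₀ ∈ Z, that is, when w# ∈ Y_{s₀}. As w ∈ Σ₀*, this means that (w,s₀) is accepting. Now apply Lemma 5. ∎

Lemmas 5, 6 and 9 prove Theorem 1 with a fixed finite number of variables.

## 7. One variable

Take letters μ, ν outside 𝔸. Let π : (𝔸 ∪ {μ,ν})* → 𝔸* be the morphism erasing them. The algebra of closed languages over 𝔸 ∪ {μ,ν} is isomorphic to 𝓜, since that alphabet is also countably infinite.

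Say that a language X′ *represents* X ⊆ 𝔸* if

$$\mu\,\pi^{-1}(X)\subseteq X'\subseteq\pi^{-1}(X).$$

In that case π(X′) = X. Moreover:

**(Rep)** If X′ represents X and π(Y′) = Y, then X′/Y′ represents X/Y.

Indeed, wY′ ⊆ X′ implies π(w)Y ⊆ X. Conversely, π(w)Y ⊆ X implies μwY′ ⊆ μπ⁻¹(X) ⊆ X′.

For m ≥ 1, define formulas in the single variable p:

$$D=p/(p,\ p/p),\qquad G=p/D,\qquad U=G/p,\qquad N=p/U,$$

$$C_0=G/(N,N),\qquad C_{i+1}=G/C_i\ \ (0\le i\le m),\qquad E_i=G/(C_i,C_{m+1})\ \ (1\le i\le m).$$

**Lemma 10.** For any closed languages L₁,…,L_m ⊆ Ω*, there is a closed value of p under which each ⟦E_i⟧ represents L_i.

*Proof.* Choose distinct letters α, β₀,…,β_{m+1} in 𝔸 ∖ Ω, and put

$$K=\{\alpha,\ \beta_0\alpha,\ \beta_0\alpha\alpha\}\ \cup\ \{\beta_{i+1}\beta_i:0\le i\le m\}\ \cup\ \bigcup_{i=1}^m L_i\,\beta_i\beta_{m+1}.$$

This language is closed by (W1). Inspecting last letters gives

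$$K/\{\alpha\alpha\}=\{\beta_0\},\qquad K/\{\beta_i\}=\{\beta_{i+1}\},\qquad K/\{\beta_i\beta_{m+1}\}=L_i,\tag{2}$$

where 0 ≤ i ≤ m in the second equation and 1 ≤ i ≤ m in the third. Also K/K = {ε}, because β₁β₀ is the only word of K ending in β₀.

Interpret p by

$$W=\mu\,\pi^{-1}(K)\,\mu\ \cup\ \{\alpha\}\ \cup\ \mu^+\alpha\{\mu,\nu\}^*.$$

The first part consists of the words that begin and end with μ and project into K. Contraction preserves first and last letters, and it either preserves or contracts the projection. So this part is closed. The other two parts are closed by (W1). Thus W is closed, and π(W) = K.

We compute the values in turn.

1. **⟦p/p⟧ = μ\*.** We have μW ⊆ W, and wα ∈ W forces w ∈ μ\*.

2. **⟦D⟧ = μ⁺.** This value is {w : wWμ\* ⊆ W}, which is contained in μ\* by step 1. It contains μ⁺ by the definition of W. It omits ε because αμ ∉ W.

3. **⟦G⟧ represents K.** We have μπ⁻¹(K)μ⁺ ⊆ W, and wμ ∈ W implies π(w) ∈ K.

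4. **⟦U⟧ represents {ε}.** This follows from (Rep), since π(W) = K and K/K = {ε}. In particular, μν ∈ ⟦U⟧ ⊆ {μ,ν}\*.

5. **π(⟦N⟧) = {α}.** By step 4, μα ∈ ⟦N⟧. If w ∈ ⟦N⟧, then wμν ∈ W. This word ends in ν, so it lies in the third part of W. Hence π(w) = α.

By (Rep) and (2), each ⟦C_i⟧ represents {β_i}, and therefore each ⟦E_i⟧ represents L_i. ∎

## 8. Proofs of the main results

*Proof of Theorem 1.* Take L from Lemma 4. List the variables in Σ ∪ Q ∪ T ∪ {z} as p₁,…,p_m. For w ∈ Σ₀*, let S_w be the result of substituting E_i for each p_i in S(w,s₀). This map is computable.

If w ∈ L, then S_w is derivable in **C** by Lemmas 5 and 6 and closure under substitution.

Suppose w ∉ L. Apply Lemma 10 to the values L_i = ⟦p_i⟧ of Section 6. By (Rep) and induction on formulas, the value of each substituted formula represents the value of the original formula. If S_w were true, applying π to the corresponding inclusion would show that S(w,s₀) is true. This contradicts Lemma 9. ∎

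*Proof of Corollary 2.* Each listed system is recursively axiomatised, contains **C**, and is sound for 𝓜. So Theorem 1 makes it Σ⁰₁-complete. For fragments having only the implication \, use the mirror image of the construction.

In FL_c, a sequent Γ ⇒ A is derivable exactly when the formula A/(Γ) is provable. The result therefore also holds for provability of single formulas.

Finally, suppose that every unprovable one-variable /-formula failed in a finite square-increasing residuated lattice. Then the unprovable formulas would be recursively enumerable, and the fragment would be decidable. ∎

**Scope.** The proof uses contraction of sequences, which is the rule valid in the implicational fragment of FL_c. We make no claim about the product-free calculus that postulates contraction only for single formulas, or about the additive-free fragments for other laws xᵐ ≤ xⁿ.
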